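# Closed-form anomalous dimensions of twisted Ramond fields in the D1-D5 SCFT

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the second-order shift of conformal dimensions in the deformed $(T^4)^N/S_N$ orbifold for products of twisted Ramond fields and their Fermi-sea excitations, with arbitrary cycle lengths and charges. The genus-zero term is bilinear in Legendre functions. For the R-neutral single-cycle fields this corrects the known result and proves that the leading shift is positive for every twist $n\ge2$ not divisible by four. For the remaining twists we find a splitting already at first order. When the right-movers are in Ramond ground states we also obtain the genus-one term for any twist, so the shift is exact in $N$. As an application we classify the unlifted products of spectrally flowed strands. Strictly fractional flows are always lifted.

**Keywords:** symmetric orbifold, marginal deformation, twisted Ramond fields, anomalous dimensions, spectral flow.

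## 1. Introduction

The D1-D5 system is described by a free $(T^4)^N/S_N$ orbifold at one point of its moduli space, and by supergravity on AdS$_3\times S^3\times T^4$ in a distant region. A marginal operator $O$ of twist two leads from the first towards the second. To use orbifold states as black hole microstates, one must know how their energies respond to it.

Lima, Sotkov and Stanishkov studied this question for the R-neutral Ramond fields $R^{0\pm}_{[n]}$ in [1], and for the R-charged ones in [2]. They computed the genus-zero correlator with two insertions of $O$ and reduced its integral to Dotsenko–Fateev form. The sign of the result was read from a plot, and poles at $n\in4\mathbb Z$ were subtracted. The correlators were later extended to multi-cycle and excited fields, and their integrals were shown to vanish for the Ramond ground states of the full theory [3,4].

A parallel line of work concerns states that are BPS on the right at the free point. Hampton, Mathur and Zadeh found a closed formula at genus zero for integer spectral flows of strands of equal length [5]. The method of Gava and Narain [6], derived from the path integral by Guo and Mathur [7], replaces the genus-one correlator by a sum of three-point functions. It has been applied at low levels [8] and to particular single-cycle states, including non-planar corrections [9]. Fabri, Sfondrini and Skrzypek showed that some states with $\Delta\le3$ mix at first order [10]. We know of no earlier closed formula for a non-zero lift of spectrally flowed strands of unequal length, nor of one for the genus-one term at arbitrary twist.

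Here we treat all fields built from twists and exponentials of the bosonized fermions, and obtain four results.

1. The genus-zero term is given by (5.3)–(5.4), for any lengths and any left and right charges.
2. For $R^{0\pm}_{[n]}$ it reduces to (5.5). This differs from [1], where a non-vanishing integral was discarded. We prove its positivity, find its large-$n$ limit, and identify its poles with first-order mixing.
3. For right-moving Ramond ground states, (5.9) and (5.13) give the second-order shift exactly in $N$.
4. We determine which products of spectrally flowed strands are unlifted. The strictly fractional flows of Giusto, Lunin, Mathur and Turton [11] are unlifted at genus zero but lifted at genus one.

Section 2 fixes notation. Section 3 computes the correlators on the sphere and the torus, and Section 4 examines their singular limits. Section 5 derives the anomalous dimensions. Torus identities and a check are collected in the Appendix.

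## 2. The D1-D5 SCFT

### 2.1 Twisted fermions

Each copy has four bosons $X_{A\dot A}$ and two complex fermions, bosonized by $\phi^1_I,\phi^2_I$ as in [1]. By a *strand* we mean the field

$$
\psi=\exp\Big(\frac in\sum_{I=1}^n\big[(j+\mathfrak j)\phi^1_I+(j-\mathfrak j)\phi^2_I\big]\Big)\times(\text{right-moving exponential})\times\sigma_{(1\cdots n)} . \tag{2.1}
$$

Here $j$ is the R-charge and $\mathfrak j$ is the internal SU(2)$_2$ charge. We write $q=(j,\mathfrak j)$, and use tildes for right-movers. The weight is

$$
h=\frac n4+L,\qquad L=\frac{|q|^2-\frac14}{n}. \tag{2.2}
$$

In the Ramond sector $j\pm\mathfrak j\in\mathbb Z+\frac12$ and $L-\tilde L\in\mathbb Z$. The ground states have $q=(\pm\frac12,0)$ or $(0,\pm\frac12)$, and larger charges describe filled Fermi seas. The NS sector is reached by the flow $j\to j+\frac n2$ on both sides.

We consider normalized $S_N$-invariant products $\Psi$ of strands $\psi_i$, with $\sum n_i=N$. The field $R^{0\pm}_{[n]}$ has one strand with $q=\tilde q=(0,\pm\frac12)$ and $N-n$ vacuum strands of length one and zero charge. For even $n$ it is an NS state. For odd $n$ it combines the two sectors, and we follow [1] in defining its correlator by the covering surface.

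### 2.2 Deformation

The action is deformed by $\lambda\int \mathrm d^2z\,O$, with $\mathrm d^2z$ the Lebesgue measure and

$$
O=\tbinom N2^{-1/2}\sum_{I<J}O_{IJ}.
$$

Each $O_{IJ}$ has unit norm. It lifts to the covering surface as $\epsilon^{AB}\,\partial X_{A\dot A}S^{\dot A}\,\bar\partial X_{B\dot B}\tilde S^{\dot B}$, where the spin fields have $q=(0,\pm\frac12)$.

On the cylinder the Hamiltonian changes by $\lambda V$, with $V=\int_0^{2\pi}\mathrm d\sigma\,O$. Hence

$$
\delta\Delta=-\lambda^2\!\int_0^\infty\!\mathrm d\tau\,\langle V(\tau)V(0)\rangle=-\pi\lambda^2\!\int\!\mathrm d^2u\,G,\qquad G=\langle\Psi|O(1)O(u)|\Psi\rangle . \tag{2.3}
$$

As in [1,5], $\delta\Delta$ is the diagonal element of the second-order dilatation matrix. The integral is a finite part: we remove discs around $u=0,1,\infty$ and drop powers of their radii.

Since $O$ is linear in $\partial X$ and the strands have no bosonic excitations, both insertions must lie on one connected component of the cover. This component carries the same strands at $0$ and $\infty$. By the Riemann–Hurwitz formula it is a sphere with two strands or a torus with one. Therefore

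$$
\delta\Delta=\frac{\lambda^2}{\binom N2}\Big[\sum_{i<i'}\frac{\gamma_0(\psi_i,\psi_{i'})}{1+\delta_{\psi_i\psi_{i'}}}+\sum_i\gamma_1(\psi_i)\Big], \tag{2.4}
$$

where $\gamma_0$ and $\gamma_1$ do not depend on $N$. We define $\gamma_0$ by summing over covers with labelled strands. This counts each cover twice when the two strands are identical, which explains the denominator.

## 3. Computation of the four-point function

Let $\rho=\log z$, and let $t$ be a flat coordinate on the cover. On the sphere we place one puncture at $t=\infty$. The deformation operators sit at the two zeros $T_\pm$ of $\rho'$. At a puncture of length $n_r$, let $\mu_r$ be the derivative of the local coordinate $z^{\pm1/n_r}$ with respect to $t$ (or $1/t$ at infinity).

The Lunin–Mathur prescription [12], which on the cylinder is Mandelstam's [13], gives the left-moving part of the correlator as

$$
\mathcal F=\text{const}\times\big[\rho''(T_+)\rho''(T_-)\big]^{-3/4}\prod_r\mu_r^{-n_rL_r}\ \langle\cdots\rangle_{\rm cover}. \tag{3.1}
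$$

The exponents are $\frac34=\frac58+\frac c{48}$ and $n_rL_r=|q_r|^2-\frac c{24}$, with $c=6$. The first term of each is the Jacobian of a primary, of weight $\frac54$ or $|q_r|^2$. The terms in $c$ come from the Liouville action. It localizes at the zeros and poles of $\rho'$, because $\log|\rho'|^2$ is harmonic elsewhere. The constant is independent of the moduli, and its absolute value is independent of the charges.

### 3.1 Genus zero

We rederive the correlator of [3,4] in a form suited to integration. Take $n_1\ge n_2$, and put $s=n_1+n_2$ and $d=n_1-n_2$. The covering map is

$$
z\propto t^{n_1}\Big(\frac{t-t_0}{t-t_\infty}\Big)^{n_2},\qquad t_0=\xi^2-s^2,\quad t_\infty=\xi^2-d^2,\quad T_\pm=(\xi\pm s)(\xi\mp d).
$$

The cross-ratio $u=z(T_+)/z(T_-)$ satisfies

$$
u=\Big(\frac{\xi+s}{\xi-s}\Big)^{s}\Big(\frac{\xi-d}{\xi+d}\Big)^{d},\qquad \mathrm d\log u=-\frac{8n_1n_2\,\xi^2}{t_0t_\infty}\,\mathrm d\xi . \tag{3.2}
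$$

The preimages of $u$ label the covers. The sum over covers and the integral over $u$ thus combine into an integral over $\xi$.

Set $\chi=t_0/t_\infty$. Up to constants, the factors of (3.1) are as follows.

- The branch points give $\xi^{-3/2}(t_0t_\infty)^{3/2}$, since $\rho''(T_\pm)=\pm n_1\xi/(n_2T_\pm^2)$.
- The punctures give $\chi^{-n_2L_1-n_1L_2}$, and their mutual contractions give $\chi^{2q_1\cdot q_2}$.
- The bosons and the two spin fields give $(T_+-T_-)^{-5/2}\propto\xi^{-5/2}$.
- The bosonic propagator forces the spin fields into a singlet. Their contractions with the strands then give $\mathcal C=\cosh(2\mathfrak j_1\theta_1+2\mathfrak j_2\theta_2)$, where

$$
e^{2\theta_1}=\frac{(\xi+s)(\xi-d)}{(\xi-s)(\xi+d)},\qquad e^{2\theta_2}=\frac{(\xi+s)(\xi+d)}{(\xi-s)(\xi-d)}.
$$

Thus $\mathcal F\,\mathrm d\log u$ is proportional to the one-form

$$
\omega=\chi^a\,\mathcal C\,\frac{\sqrt{t_0t_\infty}}{\xi^2}\,\mathrm d\xi=8n_1^2n_2^2\,\frac{\chi^{a+1/2}\,\mathcal C\,\mathrm d\chi}{[(1-\chi)(s^2-d^2\chi)]^{3/2}}, \tag{3.3}
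$$

$$
a=2q_1\!\cdot q_2-n_2L_1-n_1L_2=\frac{n_1^2+n_2^2}{4n_1n_2}-n_1n_2\Big|\frac{q_1}{n_1}-\frac{q_2}{n_2}\Big|^2 . \tag{3.4}
$$

The right-movers give a form $\tilde\omega$ in the same way.

At $\xi\to\infty$ we have $\omega\simeq\mathrm d\xi$ and $u-1\simeq8n_1n_2/\xi$. This is the identity channel, where each of the $n_1n_2$ transpositions joining the strands contributes $|1-u|^{-4}$. That fixes the normalization:

$$
\gamma_0=-\frac{\pi}{64\,n_1n_2}\int\mathrm d^2\xi\ \frac{\omega}{\mathrm d\xi}\ \overline{\Big(\frac{\tilde\omega}{\mathrm d\xi}\Big)} . \tag{3.5}
$$

The factor $\mathcal C$ is a Laurent polynomial in $\chi^{1/2}$, because $2\mathfrak j_i\in\mathbb Z$ and

$$
\cosh\theta_1=\frac{s+d\chi}{2n_1\sqrt\chi},\qquad \cosh\theta_2=\frac{s-d\chi}{2n_2\sqrt\chi},\qquad \sinh\theta_1\sinh\theta_2=\frac{(1-\chi)(s^2-d^2\chi)}{4n_1n_2\,\chi}.
$$

For $d>0$ put $e^\beta=s/d$ and $x=e^{-\beta}\chi$. For $d=0$ put $x=\chi$. We define finitely many coefficients $c_\nu$ by

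$$
\chi^a\,\mathcal C=\sum_\nu c_\nu\,x^{\nu+1/2}. \tag{3.6}
$$

The powers of $\chi$ in $\mathcal C$ lie in $\mathfrak j_1+\mathfrak j_2+\mathbb Z$. In the Ramond sector $2q_1\cdot q_2+\mathfrak j_1+\mathfrak j_2\in\mathbb Z+\frac12$, so $\nu\equiv-n_2L_1-n_1L_2$ modulo 1. Level matching then gives $\nu-\tilde\nu\in\mathbb Z$. The same holds in the NS sector, since (3.4) is invariant under spectral flow, and for left-right symmetric fields such as $R^{0\pm}_{[n]}$.

### 3.2 Genus one

Consider a Ramond strand of length $n$ and integer level $L$. It splits into strands of lengths $d=n-k$ and $k$, which then rejoin. We need only the left-moving block with no $T^4$ momentum on the intermediate strands.

Take the torus $t\sim t+2\pi i\sim t+\Lambda$, with punctures at $\pm v/2$. Put $p_1=e^{-v}$ and $p=p_1p_2=e^{-\Lambda}$, and define

$$
E(t)=2\sinh\frac t2\,\prod_{m\ge1}\frac{(1-p^me^t)(1-p^me^{-t})}{(1-p^m)^2},\qquad B(t)=-\partial_t^2\log E(t).
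$$

The covering map is

$$
\rho(t)=kt+n\log\frac{E(t-v/2)}{E(t+v/2)} . \tag{3.7}
$$

The zeros of $\rho'$ are $\pm T$, where $\zeta=e^{T-v/2}=-d/k+\cdots$ is a power series in $p_1,p_2$.

The punctures contribute $E(v)^{2nL}p_1^{kL}$ to (3.1), and the bosons contribute $\eta^{-4}B(2T)$. For one ordering of the spin fields, the fermions give

$$
\eta^4\,\frac{E\big(T+(j+\mathfrak j)v\big)\,E\big(T-(j-\mathfrak j)v\big)}{E(v)^{2|q|^2}\,E(2T)^{1/2}}\left[\frac{E(T-v/2)}{E(T+v/2)}\right]^{2\mathfrak j}.
$$

The other ordering has $\mathfrak j\to-\mathfrak j$. The two factors in the numerator come from the series

$$
\eta^3E(t)=\sum_{r\in\mathbb Z+1/2}(-1)^{r-1/2}p^{r^2/2}e^{rt}, \tag{3.8}
$$

which sums over the Ramond charges of the strand $k$.

The signs in (3.8) are fixed by reflection positivity. For real $v$ and $\Lambda$, the map $t\to-\bar t$ exchanges the two ends of the diagram, so all charge sectors must contribute with the same sign. Since $\zeta<0$, this requires the alternating signs shown.

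Combining the factors with the help of (A.1), we find

$$
\mathcal F\propto p_1^{kL}\,\frac{B(2T)}{\rho''(T)^2}\,\Phi,\qquad
\Phi=\frac12\sum_\pm\frac{E\big(T+(j\pm\mathfrak j)v\big)\,E\big(T-(j\mp\mathfrak j)v\big)}{E(T+v/2)^{1\pm2\mathfrak j}\,E(T-v/2)^{1\mp2\mathfrak j}} . \tag{3.9}
$$

The leading coefficient of every charge sector in (3.9) is positive. The omitted constant is therefore positive and depends only on $n$ and $k$.

Let $w_1,w_2$ be the complex propagation times of the strands $d$ and $k$. Then

$$
\mathcal F=\sum_{L',L''}\mathsf N_{L'L''}\,e^{-w_1(L'-L)-w_2L''},
$$

where $\mathsf N_{L'L''}$ is the sum of squared left-moving amplitudes into levels $L'$ and $L''$. The Appendix shows that $e^{w_2-w_1}=p_1^dp_2^{-k}$ and $\mathrm dw_1\wedge\mathrm dw_2=n\rho''(T)\,\mathrm dv\wedge\mathrm d\Lambda$. Extracting a coefficient by a double contour integral gives, for integer $\ell$,

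$$
\mathsf N_{L-\ell,\ell}\propto\operatorname{CT}\mathcal K_{k\ell},\qquad
\mathcal K_{k\ell}=p_1^{\,kL+(n-k)\ell}\,p_2^{-k\ell}\,\frac{B(2T)}{\rho''(T)}\,\Phi . \tag{3.10}
$$

Here CT is the constant term of a Laurent series in $p_1,p_2$, which takes finitely many operations to compute.

## 4. OPE channels

The points $\xi=\infty$ and $\xi=0$ lie over $u=1$. For $d>0$ they are the identity and twist-three channels of $O\times O$. Near them $\omega/\mathrm d\xi$ is even in $\xi$, so there is no residue and no logarithm.

The other singular points lie over $u=0,\infty$.

- At $\xi=\pm s$ the two strands join into one of length $s$.
- At $\xi=\pm d$ the first strand splits into lengths $d$ and $n_2$. The new strand of length $n_2$ is then exchanged with the original one.

A logarithm can arise there only if $\nu$ and $\tilde\nu$ are integers, both $\le-2$ or both $\ge1$. We call such a pair *resonant*. Without resonances, the finite part does not depend on the local coordinate and equals the analytic continuation in the exponents.

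A logarithm means that $V\Psi$ contains states degenerate with $\Psi$. Let $\mathcal P$ project onto these states. By (2.3), $\|\mathcal PV\Psi\|^2$ is $(2\pi)^2$ times the coefficient of $|u|^{-2}$ in $G$ as $u\to0$. The map $u(\xi)$ has local degree $s$ or $d$ at these points. A pair of distinct strands with integer exponents therefore contributes

$$
\binom N2^{-1}\frac{\pi^2}{16n_1n_2}\Big[\frac{\operatorname{Res}_s\omega\,\operatorname{Res}_s\tilde\omega}{s}+\frac{\operatorname{Res}_d\omega\,\operatorname{Res}_d\tilde\omega}{d}\Big] \tag{4.1}
$$

to this norm, with the last term absent for $d=0$.

## 5. Anomalous dimensions

### 5.1 The genus-zero integral

We use the factorization formula of Dotsenko–Fateev and Kawai–Lewellen–Tye [14]. Write $[\mathsf a]=\sin\pi\mathsf a$. For $0<x_1<x_2$ and $\mathsf a-\tilde{\mathsf a}\in\mathbb Z$,

$$
\int\mathrm d^2x\,x^{\mathsf a}\bar x^{\tilde{\mathsf a}}|x-x_1|^{2\mathsf b}|x-x_2|^{2\mathsf c}=\frac{[\mathsf a][\mathsf b]}{[\mathsf a+\mathsf b]}\,I_1\tilde I_1+\frac{[\mathsf c][\mathsf a+\mathsf b+\mathsf c]}{[\mathsf a+\mathsf b]}\,I_2\tilde I_2 . \tag{5.1}
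$$

Here $I_1$ and $I_2$ are the integrals of $x^{\mathsf a}|x-x_1|^{\mathsf b}|x-x_2|^{\mathsf c}$ over $(0,x_1)$ and $(x_2,\infty)$. A tilde replaces $\mathsf a$ by $\tilde{\mathsf a}$, and all integrals are defined by analytic continuation.

For $d>0$ put $X=\cosh\beta$ and $R=1-2Xx+x^2$. Then (3.3) reads

$$
\omega=\frac{8n_1^2n_2^2}{(sd)^{3/2}}\sum_\nu c_\nu\,\frac{x^{\nu+1}\,\mathrm dx}{R^{3/2}} . \tag{5.2}
$$

The Legendre function of the second kind is $Q_\nu(X)=\int_0^{e^{-\beta}}x^\nu R^{-1/2}\,\mathrm dx$ [15]. Differentiating in $X$ gives $I_1=Q_\nu'$, and the substitution $x\to1/x$ gives $I_2=Q'_{-\nu-1}$. With $\mathsf a=\nu+1$ and $\mathsf b=\mathsf c=-\frac32$, formula (5.1) becomes

$$
\tan\pi\nu\,\big(Q'_\nu Q'_{\tilde\nu}-Q'_{-\nu-1}Q'_{-\tilde\nu-1}\big)=\frac\pi2\big(P'_\nu\Sigma'_{\tilde\nu}+\Sigma'_\nu P'_{\tilde\nu}\big),
$$

where

$$
\Sigma_\nu\equiv Q_\nu+Q_{-\nu-1}=2Q_\nu-\pi\cot(\pi\nu)P_\nu .
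$$

The map $\xi\to x$ has degree two, and $\sinh\beta=2n_1n_2/(sd)$. So (3.5) gives

$$
\boxed{\ \gamma_0=-\frac{\pi^2}{8}\sinh^3\!\beta\,\sum_{\nu,\tilde\nu}c_\nu\tilde c_{\tilde\nu}\,\big(P'_\nu\Sigma'_{\tilde\nu}+\Sigma'_\nu P'_{\tilde\nu}\big)(\cosh\beta)\ } \tag{5.3}
$$

For equal lengths, (5.1) with $\mathsf c=0$ gives instead

$$
\gamma_0=\frac{\pi^2}{8}\sum_{\nu,\tilde\nu}c_\nu\tilde c_{\tilde\nu}\,\frac{\Gamma(\tilde\nu+2)\,\Gamma(-\nu-\frac12)}{\Gamma(\tilde\nu+\frac32)\,\Gamma(-\nu-1)} . \tag{5.4}
$$

These formulas hold whenever no pair $(\nu,\tilde\nu)$ is resonant. At non-resonant integer values they are understood as limits at fixed $\nu-\tilde\nu$.

### 5.2 Single-cycle Ramond fields

For $R^{0\pm}_{[n]}$ with $n\ge2$, pairs of vacuum strands contribute zero by (5.4). Hence

$$
\delta\Delta=\lambda^2\tbinom N2^{-1}\big[(N-n)\gamma_0+\gamma_1\big].
$$

The relevant pair has $n_1=n$, $n_2=1$, $a=n/4$ and $\mathcal C=\cosh\theta_1$. Then (3.3) reproduces the correlator of [1], whose covering parameter is $(\xi-d)/2$. We have

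$$
e^\beta=\frac{n+1}{n-1},\qquad X=\frac{n^2+1}{n^2-1},\qquad c_a=c_{a-1}=e^{a\beta}\,\frac{\sqrt{n^2-1}}{2n}.
$$

Both $F=P$ and $F=\Sigma$ satisfy $(X-1)(F_a'+F'_{a-1})=a(F_a-F_{a-1})$. Define

$$
\Pi_n=P_{n/4}(X)-P_{n/4-1}(X),\qquad \Theta_n=Q_{n/4-1}(X)-Q_{n/4}(X).
$$

Then (5.3) becomes

$$
\boxed{\ \gamma_0=\frac{\pi^2n^3}{128}\Big(\frac{n+1}{n-1}\Big)^{n/2}\,\Pi_n\Big(2\Theta_n+\pi\cot\frac{\pi n}4\ \Pi_n\Big)\ } \tag{5.5}
$$

Apart from overall factors, this differs from [1] by one term. In Sect. 5 of that paper, the integral of

$$
|y|^{n/2}\,|1-y|^{-3}\,|y-w_n|^{-n/2}\,(y+\bar y),\qquad w_n=\frac{4n}{(n+1)^2},
$$

is set to zero by a parity argument. The integrand is not odd, and the integral does not vanish identically. At $n=4$, for example, it diverges logarithmically at $y=w_n$.

**Sign.** The standard integral representations [15] give

$$
\Pi_n=\frac4\pi\int_0^\beta\frac{\sinh a\theta\,\sinh\frac\theta2\ \mathrm d\theta}{\sqrt{2\cosh\beta-2\cosh\theta}},\qquad
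\Theta_n=2\int_\beta^\infty\frac{e^{-a\theta}\sinh\frac\theta2\ \mathrm d\theta}{\sqrt{2\cosh\theta-2\cosh\beta}} . \tag{5.6}
$$

Both are positive, so $\gamma_0>0$ for $n\equiv1,2 \pmod 4$.

For $n\equiv3 \pmod 4$ we need $2\Theta_n>\pi\Pi_n$. In the first integral, bound $\sinh a\theta$ by $\sinh a\beta$. The remaining integral equals $\arccos(1/\cosh\frac\beta2)\le\beta/2$. In the second integral, bound the square root by $2\sinh\frac\theta2$. This gives

$$
2\Theta_n-\pi\Pi_n\ \ge\ \frac2a\big(e^{-a\beta}-a\beta\sinh a\beta\big)>0,
$$

because $a\beta\le\frac34\log2<0.52$ for $n\ge3$. Thus $\gamma_0>0$ for every $n\ge2$ not divisible by four.

**Large twist.** As $n\to\infty$ we have $\beta\simeq2/n$ and $a\beta\to\frac12$. Rescaling $\theta$ by $\beta$ in (5.6) gives the modified Bessel functions $\Pi_n\simeq\beta I_1(\frac12)$ and $\Theta_n\simeq\beta K_1(\frac12)$. Therefore

$$
\gamma_0\simeq\frac{\pi^2e}{32}\,n\,I_1(\tfrac12)\Big[2K_1(\tfrac12)+\pi\cot\frac{\pi n}{4}\,I_1(\tfrac12)\Big]. \tag{5.7}
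$$

**Twists divisible by four.** These are resonant. Using $R^{-3/2}=\sum_{l\ge0}P'_{l+1}(X)\,x^l$ and its inversion in (5.2), we get $\operatorname{Res}_s\omega=0$ and $|\operatorname{Res}_d\omega|=\frac12n^2e^{a\beta}\Pi_n$.

The genus-one part of $\|\mathcal PV\Psi\|^2$ is a positive multiple of the same norm in the theory with $N=n$, so it is non-negative. By (4.1),

$$
\|\mathcal PV\Psi\|^2\ \ge\ \frac{N-n}{\binom N2}\ \frac{\pi^2n^3}{64(n-1)}\Big(\frac{n+1}{n-1}\Big)^{n/2}\Pi_n^2 , \tag{5.8}
$$

with equality at leading order in $1/N$.

The operator $V$ reverses the parity of permutations, so the spectrum of $\mathcal PV\mathcal P$ is symmetric about zero. For $N>n$, the field therefore overlaps with eigenstates whose dimensions shift by $\pm\lambda\mu$, with $\mu^2$ at least the right-hand side of (5.8). The poles of (5.5) signal this first-order splitting, and subtracting them does not give the leading anomalous dimension. The case $n=4$ lies in a mixing sector analysed in [10].

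The R-charged fields of [2] have $a=n/4$ and $\mathcal C=1$. For them

$$
\gamma_0=-\frac{\pi^2}4\,\sinh^3\!\beta\ e^{n\beta/2}\,P'_\nu\Sigma'_\nu,\qquad \nu=\frac{n-2}4 .
$$

This vanishes at $n=2$, where the field is a chiral primary, and is resonant at $n=6,10,\dots$

### 5.3 Right-moving ground states at finite $N$

Now let $\Psi$ be a Ramond state with all $\tilde L_i=0$. Then the $L_i$ are integers, and $\omega/\mathrm d\xi$ is rational and even. Formula (3.3) gives $\tilde\omega=\mathrm d\tilde f$ with $\tilde f=\xi+\kappa/\xi$, where $\kappa$ depends on the right-moving ground states:

| $\tilde q_1$ | $\tilde q_2$ | $\kappa$ |
|---|---|---|
| R-charged | equal | $s^2$ |
| R-charged | opposite | $d^2$ |
| R-charged | R-neutral | $-sd$ |
| R-neutral | R-charged | $sd$ |
| R-neutral | equal | $-s^2$ |
| R-neutral | opposite | $-d^2$ |

Apply Stokes' theorem to (3.5). The circles around $\xi=0$ and $\infty$ leave no finite term, and the poles at $\pm s$ and $\pm d$ contribute in equal pairs. So

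$$
\boxed{\ \gamma_0=\frac{\pi^2}{32n_1n_2}\Big[\tilde f(s)\operatorname{Res}_s\omega+\tilde f(d)\operatorname{Res}_d\omega\Big]\ } \tag{5.9}
$$

with the last term absent for $d=0$.

For $\gamma_1$ we use the following result of [6,7]. On states of weights $(h,N/4)$, the second-order dilatation matrix is $\{\mathcal Q,\mathcal Q^\dagger\}$. Here $\mathcal Q$ is a constant multiple of $\lambda\,\mathcal P\oint(G_{A,-1/2}\,\sigma_2)\,\mathcal P$, and $\sigma_2$ is the twist-two chiral field. The left-moving part of this operator is that of $O$. The anticommutator arises from the boundary terms, at $u=0,\infty$, of a total $\bar u$-derivative.

We take the $T^4$ moduli generic, so that right-moving ground states carry no momentum or winding.

Let $W(\psi',\psi'')\ge0$ be the sum of the squared amplitudes of $\mathcal Q$ and $\mathcal Q^\dagger$ for the splitting $\psi\to\psi'\psi''$, in units of $\lambda^2/\binom N2$. One of the two products contains an odd number of left-moving bosons, so it does not occur in $\Psi$. In the Fock space of strands, the splitting of $\psi$ then contributes

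$$
\tfrac12\sum_{\psi',\psi''}W(\psi',\psi'')\,(1\pm N_{\psi'}\pm N_{\psi''}),
$$

where the $N_{\psi'}$ are occupation numbers and the signs are given by the statistics. Comparison with (2.4) gives

$$
\gamma_1=\tfrac12\sum_{\psi',\psi''}W(\psi',\psi''). \tag{5.10}
$$

The terms with occupation numbers are the genus-zero boundary terms in the splitting channel, at $\xi=\pm d$. The primitive $\tilde f$ is unique up to a constant, which cancels between these two points. For a strand $\psi_2$ of length $k$ we therefore have

$$
\pm\sum_{\psi'}W(\psi',\psi_2)=\frac{\pi^2}{32nk}\,\tilde f(d)\operatorname{Res}_d\omega . \tag{5.11}
$$

The amplitudes factorize into left- and right-moving parts. The right-moving part, together with the combinatorial weight, can be read from (5.11). For either type of $\tilde q_1$, the table gives $\sum_{\tilde q_2}|\tilde f(d)|=(s+d)^2/d=4n^2/d$. Hence

$$
\sum_{\tilde q_2}\sum_{\psi'}W(\psi',\psi_2)=\frac{\pi^2n}{8kd}\,\big|\operatorname{Res}_d\omega\big| . \tag{5.12}
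$$

Near $\xi=d$, the form $\omega$ is the left-moving block with the strand $k$ held in a single state. Summing over all left-moving states of that strand replaces it by the torus block (3.10). Their relative normalization is $8n^2$, by (A.2). Finally, the orbifold projection restricts both intermediate levels to be integers. We obtain

$$
\boxed{\ \gamma_1=\frac{\pi^2n^3}{2}\sum_{k=1}^{n-1}\frac1{k(n-k)}\sum_{\ell=0}^{L}\operatorname{CT}\Big[p_1^{\,kL+(n-k)\ell}\,p_2^{-k\ell}\,\frac{B(2T)}{\rho''(T)}\,\Phi\Big]\ } \tag{5.13}
$$

Equations (2.4), (5.9) and (5.13) give $\delta\Delta$ exactly in $N$.

The prefactor is symmetric under $k\to n-k$, although this was not imposed. For ground states $\Phi=1$ and $B=O(p_1,p_2)$, so $\gamma_1=0$, as supersymmetry requires. The Appendix checks a non-zero value.

### 5.4 Spectrally flowed strands

Take $q_i=(m_i+\frac12,0)$ and $\tilde q_i=(\frac12,0)$, with $n_i$ dividing $m_i(m_i+1)$. Such a strand is a ground state flowed by the fraction $m_i/n_i$. Assign to it the interval

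$$
[l_i,r_i]=\Big[\frac{m_i}{n_i},\frac{m_i+1}{n_i}\Big].
$$

For a pair of strands $\mathcal C=1$, and (3.4) gives the integer $\nu=a-\frac12$ as

$$
\nu=-n_1n_2(l_1-l_2)(r_1-r_2),\qquad \nu+1=-n_1n_2(r_1-l_2)(l_1-r_2). \tag{5.14}
$$

Let $d>0$. The form $\omega$ can have a residue at $\xi=s$ if $\nu<0$, and at $\xi=d$ if $\nu\ge0$. By (5.2), this residue is

$$
8n_1^2n_2^2\,(sd)^{-3/2}\,e^{(\nu+1/2)\beta}\,P'_\nu(X).
$$

Using (5.9) with $\kappa=s^2$, and (5.4) for $d=0$, we find

$$
\gamma_0=\begin{cases}
\dfrac{\pi^2}{4}\,\sinh\beta\ e^{(\nu+1)\beta}\,P'_\nu(\cosh\beta), & d>0,\ \nu<0,\\[2mm]
\dfrac{\pi^2}{4}\,\sinh\beta\cosh\beta\ e^{(\nu+1)\beta}\,P'_\nu(\cosh\beta), & d>0,\ \nu\ge0,\\[2mm]
\dfrac{\pi^{3/2}}{4}\,\dfrac{\Gamma(-\nu-\frac12)}{\Gamma(-\nu-1)}, & d=0,\ \nu=-(m_1-m_2)^2 .
\end{cases} \tag{5.15}
$$

The last line reproduces the formula of [5], whose coupling is related to ours by $\lambda^2/\binom N2=2\lambda_{[5]}^2$.

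In every case $\gamma_0\ge0$, with equality only for $\nu=0,-1$. By (5.14), $\gamma_0$ vanishes exactly when the two intervals share an endpoint.

Next consider $\gamma_1$, and let $m_0\in\{0,\dots,n-1\}$ be the residue of $m$ modulo $n$. If $m_0=0$ or $n-1$, the interval has an integer endpoint. The strand is then an integer flow of a ground state, and $\gamma_1=0$ because $\mathcal Q$ commutes with left-moving spectral flow.

Otherwise, keep in (5.10) only the terms in which one product is the length-one strand with $m'=\lfloor m/n\rfloor$. Equation (5.12) gives

$$
\gamma_1\ \ge\ \frac{\pi^2n^3}{(n-1)^4}\Big(\frac{n+1}{n-1}\Big)^{\nu-1}P'_\nu\Big(\frac{n^2+1}{n^2-1}\Big)>0,\qquad \nu=\frac{m_0(n-1-m_0)}n\ge1 . \tag{5.16}
$$

All terms of (2.4) are thus non-negative. We conclude that **a product of such strands is unlifted at second order if and only if every interval has an integer endpoint and any two intervals share an endpoint.**

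These states are easily listed. Pairwise intersecting intervals have a common point. If they have an integer point in common, the state is a global spectral flow of a Ramond ground state.

If they do not, all the intervals lie in one cell $[M,M+1]$, with one of them missing $M$ and another missing $M+1$. These two can meet only if both have $n=2$. The state is then built from $[M,M+1]$, $[M,M+\frac12]$ and $[M+\frac12,M+1]$. Up to a global flow, these are the NS vacuum and the two members of the twist-two chiral doublet.

The states of [11] consist of $N/n$ identical strands. They have $\gamma_0=0$, so

$$
\delta\Delta=\frac{2\lambda^2\,\gamma_1}{n(N-1)}. \tag{5.17}
$$

This is strictly positive unless $n$ divides $m$ or $m+1$.

The first strictly fractional case is $n=6$, $m=2$, with $L=1$. One product of the splitting must be a ground state. The other has level one and contains a boson, so its charges obey $|q|^2+\frac34\le5$. The left-moving charges of the two products add up to $(\frac52,\pm\frac12)$, which leaves only the channel used in (5.16). Hence the bound is saturated, and

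$$
\gamma_1=\frac{216}{625}\,\pi^2 .
$$

## 6. Conclusion

The genus-zero shift of every non-resonant product of twisted exponentials is a sum of pair energies, each bilinear in Legendre functions. For the fields of [1] this gives the corrected value (5.5), with its sign proved, and the first-order splitting (5.8) at twists divisible by four. For right-moving ground states, the genus-one formula (5.13) completes the second-order shift at finite $N$.

The lift (5.17) is smaller by a factor $1/N$ than that of a state with $O(N^2)$ interacting pairs. It therefore does not conflict with the supersymmetry of the classical geometries of [11]. It shows that the orbifold states usually assigned to them are not themselves BPS after the deformation. BPS combinations with the same charges are not excluded.

Two limitations remain. We have computed diagonal elements of the dilatation matrix rather than its full spectrum. Also, we have not evaluated $\gamma_1$ for states that are non-BPS on both sides. These include $R^{0\pm}_{[n]}$ with vacuum spectators, where $\gamma_1$ is a correction of relative order $1/N$.

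## Appendix A. Torus identities

**The second derivative.** The function $\rho'$ is elliptic, with zeros $\pm T$ and residue $n$ at $v/2$. It is therefore proportional to $E(t-T)E(t+T)/[E(t-v/2)E(t+v/2)]$, and

$$
\rho''(T)=-\frac{n\,E(v)\,E(2T)}{[E(T-v/2)\,E(T+v/2)]^2}. \tag{A.1}
$$

**The Jacobian.** The difference $w_2-w_1$ is the period of $\mathrm d\rho$ along $t\to t+\Lambda$. Since $E(t+\Lambda)=-e^{t+\Lambda/2}E(t)$, it equals $k\Lambda-nv$.

Vary $\Lambda$ at fixed period, so that $\delta v=k\,\delta\Lambda/n$. The series $\vartheta=\eta^3E$ in (3.8) obeys $\partial_\Lambda\vartheta=-\frac12\vartheta''$. With $g_\pm=\log\vartheta(t\pm v/2)$ this gives

$$
\frac{\delta\rho}{\delta\Lambda}=-\frac12\rho''-\frac12(g_+'+g_-')\,\rho' .
$$

Now $w_1=\rho(-T)-\rho(T)$ and $\rho'(\pm T)=0$, so $\delta w_1=\rho''(T)\,\delta\Lambda$. Hence $\mathrm dw_1\wedge\mathrm dw_2=n\rho''(T)\,\mathrm dv\wedge\mathrm d\Lambda$.

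**The degeneration.** Set $\mathfrak j=0$. Expand the numerator of $\Phi$ with (3.8), and keep the sector in which the strand $k$ has charges $(j_2,0)$ and $k\ell=j_2^2-\frac14$. Together with the powers in (3.10), this sector gives $-p_1^{-a}$ at lowest order in $p_2$, with $a$ as in (3.4).

As $p_2\to0$ we have $E(t)\to2\sinh\frac t2$. The equation $\rho'(T)=0$ becomes $\cosh T=\cosh\frac v2-\frac nk\sinh\frac v2$, and so

$$
2\sinh T=-\frac{\sqrt{(1-p_1)(d^2-s^2p_1)}}{k\sqrt{p_1}},\qquad B(2T)=\frac1{4\sinh^2T},
$$

$$
\rho''(T)\,E(T+\tfrac v2)\,E(T-\tfrac v2)=2k\sinh T .
$$

In this sector, therefore,

$$
\mathcal K_{k\ell}\,\frac{\mathrm dp_1}{p_1}\ \longrightarrow\ \frac{k^2\,p_1^{3/2-a}}{[(1-p_1)(d^2-s^2p_1)]^{3/2}}\,\frac{\mathrm dp_1}{p_1}=\frac{\omega}{8n^2},\qquad p_1=\frac1\chi . \tag{A.2}
$$

The torus block reproduces the sphere form to all orders in $p_1$.

**A check at $N=2$.** Take $n=2$ and $q=(0,\frac32)$, so that $L=1$ and $k=1$. To lowest total degree in $p_1,p_2$,

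$$
\zeta=-1,\qquad \rho''=\tfrac12,\qquad B=p_1+p_2,\qquad \Phi=\frac1{32p_1^2}.
$$

The terms $\ell=0$ and $\ell=1$ each have constant term $\frac1{16}$, so (5.13) gives $\gamma_1=\pi^2/2$.

For comparison, take two singly wound strands with $q_1=(\frac12,1)$, $q_2=(0,\frac12)$ and $\tilde q_i=(\frac12,0)$. Then $a=0$ and $\mathcal C=4\chi^{-3/2}-3\chi^{-1/2}$, and (5.4) gives $\gamma_0=\pi^2/2$.

Both values equal the lift $\pi^2\lambda_{[5]}^2$ found in [8] for the long multiplet at level one.
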